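\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\V}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Kod}{Kod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Pointed K3 surfaces of genus 11]{A short proof of unirationality
for moduli of pointed K3 surfaces of genus 11}
\author{Claude}
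\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barros proved that the moduli space of $n$-pointed K3 surfaces of genus
eleven is unirational for $n\leq 6$, uniruled for $n\leq 7$, and of
non-negative Kodaira dimension for $n\geq 9$. We give a short proof, which
uses neither degenerations nor the theory of Severi varieties. It yields
unirationality for $n=7$ as well, and a brief additional argument shows that
this space is rational.

\medskip
\noindent\textbf{Mathematics Subject Classification (2020)}: 14J28, 14H10, 14M20.
\end{abstract}

\maketitle

\section*{Introduction}

We work over $\CC$ and write $\F_{g,n}$ for the moduli space of primitively
polarized K3 surfaces $(S,H)$ of genus $g$ with $n$ ordered marked points. For
most small values of $g$ these spaces can be studied through Mukai's projective
models; see \cite{Ma}. In genus eleven one goes through moduli of curves
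instead. In this way Barros \cite{Ba} showed that $\F_{11,n}$ is unirational
for $n\leq6$ and uniruled for $n\leq 7$. The purpose of this note is to give a
simpler proof of his theorem, in the following slightly stronger form.

\begin{theorem}\label{main}
For every $n\leq 7$ the space $\F_{11,n}$ is unirational, and in particular
uniruled.
\end{theorem}

\begin{corollary}\label{curves}
For every $n\leq 7$ the space $\M_{11,n}$ is unirational.
\end{corollary}

The corollary was obtained in \cite{Ba} for $n\leq6$, and its analogue for seven
unordered points in \cite{KT}.

Apart from textbook material, the proof uses two theorems of Mukai about
\emph{general smooth} curves.

\begin{itemize}
\item[(M11)] \cite{M11} A general curve of genus $11$ is a member of $|H|$ for
some $(S,H)\in\F_{11}$, uniquely up to isomorphism. That is, the map
$(S,H,X)\mapsto[X]$, from the space of triples with $X\in|H|$ smooth to
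$\M_{11}$, is birational.
\item[(M9)] \cite[Thms.~A, B]{M9} Let $\Sigma\subset\PP^{13}$ be the
Grassmannian of Lagrangian subspaces of $\CC^6$. A general canonical curve of
genus $9$ is a transversal linear section $\Sigma\cap\PP^8$, and this section is
unique up to the action of $\mathrm{Sp}_6$.
\end{itemize}

We keep the correspondence introduced by Barros. Fix integers $\delta,l\geq0$
with $3\delta+l=11$. Let $\V_{\delta,l}$ parameterize surfaces $(S,H)\in\F_{11}$
together with an integral curve $X\in|H|$, whose singularities are $\delta$
ordered nodes, and $l$ distinct smooth points of $X$. There are two maps
\begin{equation}\label{diagram}
\vcenter{\xymatrix{
&\V_{\delta,l}\ar[dl]_{\pi}\ar[dr]^{c}&\\
\F_{11,\delta+l}&&\M_{11-\delta,2\delta+l}\big/\ZZ_2^{\delta}.
}}
\end{equation}
The first retains $S$, the nodes and the marked points. The second retains the
normalization of $X$, the unordered pair of points over each node, and the
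marked points. Everything rests on the following statement, which we prove anew.

\begin{theorem}[Barros]\label{bir}
After restricting to surfaces in a dense open subset of $\F_{11}$, both maps in
\eqref{diagram} are birational. In particular $\F_{11,7}$ is birational to
$\M_{9,9}/\ZZ_2^2$, and $\F_{11,9}$ is birational to $\M_{10,10}/\ZZ_2$.
\end{theorem}

The difficulty is that (M11) says nothing about singular curves, whereas Theorem
\ref{main} needs curves with two nodes, which have codimension two in
$\Mbar_{11}$. The proof in \cite{Ba} starts from Chen's existence theorem for
nodal curves and the theory of universal Severi varieties. Dominance of $c$ and
$\pi$ comes from the equisingular deformation theory of pointed curves, on $S$
and on a blow-up of $S$. The degree of $c$ is then computed in a flag Hilbert
scheme, by degenerating $S$ to a cone and $X$ to a graph curve.

We replace these steps by two elementary lemmas. In \S1 we find the general
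fiber of $\pi$ on a fixed surface by a tangent space count. The method goes back
to Terracini; cf.\ \cite[Thm.~1.4]{CC}. In \S2 we allow the nodes to be smoothed.
The kernel of the differential of $(S,H,X)\mapsto[X]\in\Mbar_{11}$ is
$H^1(S,T_S\otimes H^{-1})$, which does not depend on $X$. Its vanishing for one
smooth curve therefore gives its vanishing for all nodal ones, and Zariski's main
theorem carries the uniqueness in (M11) to the boundary.

The closest precedent for \S2 is the work of Lu \cite[\S2]{Lu} on the generalized
Franchetta conjecture. Using the normal bundle of $S\subset\PP^{11}$, he shows
that injectivity of this differential is independent of $X$, and he obtains an
open embedding on the locus of curves with at most one node or cusp. The
principle of \S2 is thus already in his paper, which takes the theorem of Barros
as an input. Our point is that the principle has a proof of a few lines, valid
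for any number of nodes, and that together with \S1 it implies that theorem. For
smooth $X$ the description of the kernel is in \cite{Be}.

In \S3 we deduce Theorems \ref{bir} and \ref{main}, using the parameterization of
$\M_{9,9}$ by $\Sigma^9$ that appears in \cite[\S2]{FV}. The improvement at $n=7$
comes from this parameterization, and could equally be drawn from the results of
\cite{Ba}. We also recall how Barros derives his lower bound from Theorem
\ref{bir} and from results of Farkas--Verra and Kawamata.

\begin{theorem}[Barros]\label{kod}
If $n\geq 9$, then $\Kod(\F_{11,n})\geq0$.
\end{theorem}

We end with a complement that is not needed for the statements above.

\begin{proposition}\label{rat}
The spaces $\F_{11,7}$ and $\M_{11,7}$ are rational.
\end{proposition}

\section{Hyperplane sections with assigned nodes}

Let $U\subset\F_{11}$ be the locus where $(S,H)$ has no non-trivial automorphism,
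$H$ is very ample, and all members of $|H|$ are integral. These conditions are
open, and they hold when $\Pic(S)=\ZZ H$; see \cite[Cor.~15.2.12]{Hu} and
\cite{SD}. So $U$ is a smooth irreducible variety of dimension $19$ carrying a
universal surface.

\begin{lemma}\label{nodes}
Let $(S,H)\in U$ and $3\delta+l=11$. For general points
$x_1,\dots,x_\delta,y_1,\dots,y_l\in S$, exactly one curve of $|H|$ is singular
at all the $x_i$ and contains all the $y_j$. It has nodes at the $x_i$ and is
smooth elsewhere.
\end{lemma}

\begin{proof}
Put $W=H^0(S,H)\cong\CC^{12}$. For $x=(x_1,\dots,x_\delta)$ consider the subspaces
\[
W_{2x}\subset W_x\subset W
\]
of sections vanishing at every $x_i$ to order at least two, respectively at least
one. Choose a dense open set $B\subset S^\delta$ over which $W_{2x}$ has constant
dimension $r\geq12-3\delta$, the $x_i$ are linearly independent in $\PP^{11}$, and
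their span contains no other point of $S$. The last two conditions can be met
because $\delta\leq3$ and any ten points of a general section $S\cap\PP^9$ are
independent, by the general position theorem \cite[III.1]{ACGH}. Then
\[
I=\{(x,s)\mid x\in B,\ 0\neq s\in W_{2x}\}
\]
is open in a vector bundle over $B$, and
\begin{equation}\label{count}
\dim I=2\delta+r\geq 12-\delta=\dim W_x.
\end{equation}
In local coordinates $I$ is given by $s(x_i)=0$ and $ds(x_i)=0$. These equations
are linear in $s$ and of constant rank, so they define $I$ as a scheme. Hence
$T_{(x,s)}I$ consists of the tuples $(v_1,\dots,v_\delta,t)$, with
$v_i\in T_{x_i}S$ and $t\in W$, such that
\begin{equation}\label{tangent}
t(x_i)=0,\qquad dt(x_i)+\Hess_{x_i}(s)\,v_i=0\qquad(1\leq i\leq\delta).
\end{equation}

The projection $p\colon I\to W$ has finite fibers, since every curve of $|H|$ is
reduced. Therefore $dp$ is injective at a general point $(x,s)$. Taking $t=0$ in
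\eqref{tangent}, we see that each Hessian is non-degenerate, so each $x_i$ is a
node of $\{s=0\}$. Moreover the image of $dp$ lies in $W_x$. By \eqref{count} it
equals $W_x$, and $r=12-3\delta=l+1$.

Suppose that for general $(x,s)$ the curve $\{s=0\}$ has a further singular point
$z$. Near a general point of $I$ we can choose $z$ as a holomorphic function of
$(x,s)$. Differentiating $s(z)=0$ and using $ds(z)=0$, we get $t(z)=0$ for all $t$
in the image of $dp$, that is, for all $t\in W_x$. So $z$ lies in the span of the
$x_i$, contrary to the choice of $B$.

Thus, for general $x$, the linear system defined by $W_{2x}$ has dimension $l$,
and its general member has the required singularities. Exactly one member passes
through $l$ general points. The members with other singularities form a family of
dimension less than $l$, so the $l$-tuples of points lying on one of them form a
set of dimension less than $2l$. A general point of $S^l$ avoids this set.
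\end{proof}

\section{Deformations of a K3 surface fixing a stable curve}

Let $\cP$ be the variety of pairs $(S,X)$, where $(S,H)\in U$ and $X\in|H|$ has at
worst nodes. It is open in an \'etale locally trivial $\PP^{11}$-bundle over $U$,
hence smooth and irreducible of dimension $30$. The curves $X$ are integral and
therefore stable. This gives a morphism
\[
m\colon\cP\to\Mbar_{11}
\]
to the stack of stable curves, which is also smooth of dimension $30$.

\begin{lemma}\label{kernel}
At every point $(S,X)\in\cP$ one has $\ker(dm)\cong H^1(S,T_S\otimes H^{-1})$.
\end{lemma}

\begin{proof}
A tangent vector to $\cP$ is a first order deformation
$\mathcal X\subset\mathcal S$ of the pair, the polarization being
$\cO(\mathcal X)$. It lies in $\ker(dm)$ when $\mathcal X$ is isomorphic to the
trivial deformation $X[\eps]$. The isomorphism is then unique, as $X$ is stable.
So $\ker(dm)$ classifies pairs $(\mathcal S,j)$, where $\mathcal S$ is a first
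order deformation of $S$ and $j\colon X[\eps]\hookrightarrow\mathcal S$ extends the
inclusion of $X$.

Let $\Spec A\subset S$ be an affine open set on which $X$ has equation $f$. As $S$
is smooth, $\mathcal S$ is trivial over it, and $j$ is given by
$a\mapsto\bar a+\eps D(a)$ for a derivation $D\colon A\to A/(f)$. Since $\Omega_A$
is projective, $D$ lifts to a derivation $\widetilde D$ of $A$. Changing the
trivialization by $1-\eps\widetilde D$, we may assume $D=0$. Thus every pair
$(\mathcal S,j)$ is locally trivial.

An automorphism $1+\eps\theta$ of $A[\eps]$ is compatible with the trivial $j$ if
and only if $\theta(A)\subset(f)$. The sheaf of automorphisms of the trivial pair
is therefore $T_S(-X)\cong T_S\otimes H^{-1}$, and its first cohomology group
classifies the pairs.
\end{proof}

\begin{proposition}\label{open}
After shrinking $U$, the morphism $m$ is \'etale, and distinct points of $\cP$
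have non-isomorphic curves.
\end{proposition}

\begin{proof}
By (M11), $dm$ is injective at some point. By Lemma \ref{kernel} and
semicontinuity, we may shrink $U$ so that $H^1(S,T_S\otimes H^{-1})=0$ for all
$(S,H)\in U$. The same lemma now shows that $dm$ is injective at \emph{every}
point of $\cP$. Hence $m$ is \'etale.

The induced morphism from $\cP$ to the coarse moduli space of stable curves then
has finite fibers. It is birational by (M11), and its target is normal. By
Zariski's main theorem \cite[III.9]{Mum} it is an open immersion, and in
particular injective.
\end{proof}

\section{The birational geometry of $\F_{11,n}$}

From now on $U$ is as in Proposition \ref{open}. Gluing the $\delta$ pairs of
points maps the smooth irreducible stack
$\mathcal N=[\M_{11-\delta,2\delta+l}/\ZZ_2^\delta]$ to $\Mbar_{11}$. Over $U$, the
space in \eqref{diagram} is
\[
\V_{\delta,l}=\cP\times_{\Mbar_{11}}\mathcal N,
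\]
and $c$ is the second projection.

\begin{proof}[Proof of Theorem \ref{bir}]
By Lemma \ref{nodes} the general fiber of $\pi$ is a single point. In particular
$\V_{\delta,l}$ is not empty.

Let $\mathcal N^\circ\subset\mathcal N$ be the open set where the glued curve,
without its markings, has no non-trivial automorphism. It is dense, since
$11-\delta\geq 8$. The map $c$ is a base change of $m$, hence \'etale, so
$c^{-1}(\mathcal N^\circ)$ is dense in $\V_{\delta,l}$. On this set $c$ is
injective by Proposition \ref{open}, hence an open immersion. It follows that
$\V_{\delta,l}$ is irreducible and that $c$ is birational. Now $\pi$ is a dominant
map of degree one between irreducible spaces, so it is birational too.

The two special cases are $(\delta,l)=(2,5)$ and $(\delta,l)=(1,8)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the rational map
\[
\sigma\colon\Sigma^9\dashrightarrow\M_{9,9},\qquad
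(z_1,\dots,z_9)\mapsto
\bigl[\Sigma\cap\langle z_1,\dots,z_9\rangle,\ z_1,\dots,z_9\bigr].
\]
Nine general points of a canonical curve of genus $9$ span $\PP^8$. So (M9) shows
that $\sigma$ is defined on a non-empty open set and is dominant. With Theorem
\ref{bir} we obtain, for $n\leq7$, dominant maps
\[
\Sigma^9\dashrightarrow\M_{9,9}\to\M_{9,9}/\ZZ_2^2
\overset{\sim}{\dashrightarrow}\F_{11,7}\to\F_{11,n}.
\]
Finally $\Sigma$ is rational: the Lagrangians transversal to a fixed one form the
vector space $Q$ of symmetric $3\times3$ matrices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
It suffices to treat $n=7$. By (M11), $\M_{11,7}$ is birational to the space of
$7$-pointed surfaces $(S,H)$ together with a curve of $|H|$ through the marked
points. Over a dense open set of $\F_{11,7}$ the universal surface has a section,
so its polarization is represented by a line bundle. The curves through the marked
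points therefore form, generically, the projectivization of a vector bundle of
rank five. Thus $\M_{11,7}$ is birational to $\F_{11,7}\times\PP^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kod}]
We argue as in \cite{Ba}. By Theorem \ref{bir}, $\F_{11,9}$ has a dominant and
generically finite map to $\M_{10,10}/\mathfrak S_{10}$. The latter is birational
to the universal Jacobian of degree $10$ over $\M_{10}$, whose Kodaira dimension
is zero \cite[Thm.~0.1]{FV}. Hence $\Kod(\F_{11,9})\geq0$. By \cite{Ka}, Kodaira
dimension satisfies $\Kod(Y)\geq\Kod(Z)+\Kod(F)$ for a fibration $Y\to Z$ whose
geometric generic fiber $F$ has a good minimal model. This applies to
$\F_{11,n+1}\to\F_{11,n}$, whose fibers are birational to K3 surfaces, and we
conclude by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rat}]
A general curve of genus $9$ has no non-trivial automorphism, so by the uniqueness
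in (M9) the general fibers of $\sigma$ are $\mathrm{Sp}_6$-orbits. Hence
$\F_{11,7}$ is birational to $\Sigma^9/(\mathrm{Sp}_6\times\ZZ_2^2)$. Write a point
of $\Sigma^9$ as $(p_1,q_1,p_2,q_2,y_1,\dots,y_5)$, where the $i$-th copy of
$\ZZ_2$ exchanges $p_i$ and $q_i$.

Move $y_5$ to the Lagrangian defining the chart $Q$, and $y_4$ to $0\in Q$. The
remaining group $\mathrm{GL}_3$ acts on $Q$ by $A\mapsto gAg^t$. Use it to make
$y_3$ the identity matrix and $y_2$ diagonal with distinct entries. What remains is
the group of signed permutation matrices, acting through its quotient $\Gamma$ by
$\pm1$. So $\F_{11,7}$ is birational to $E/G$, where
\[
G=\Gamma\times\ZZ_2^2\quad\text{acts linearly on}\quad
E=Q^5\oplus\CC^3=\{(p_1,q_1,p_2,q_2,y_1,y_2)\}.
\]

The three off-diagonal entries $a_1,a_2,a_3$ of $y_1$ and the two traces
$t_i=\tr(p_i-q_i)$ define an equivariant linear surjection $E\to\CC^5$. Here
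$\Gamma$ acts on the $a_k$ by permutations and even sign changes, and $\ZZ_2^2$
changes the signs of the $t_i$. This action of $G$ on $\CC^5$ is faithful, and its
ring of invariants is the polynomial ring in
\[
\textstyle\sum a_k^2,\quad \sum a_k^4,\quad a_1a_2a_3,\quad t_1^2,\quad t_2^2.
\]
Over the open set where $G$ acts freely, the vector bundle $E\to\CC^5$ descends to
the quotient. Thus $E/G$ is birational to $(\CC^5/G)\times\CC^{28}\cong\CC^{33}$.
So $\F_{11,7}$ is rational, and so is $\M_{11,7}$, being birational to
$\F_{11,7}\times\PP^4$.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[Ba]{Ba} I. Barros, \emph{Geometry of the moduli space of $n$-pointed K3
surfaces of genus 11}, Bull. Lond. Math. Soc. \textbf{50} (2018), 1071--1084.

\bibitem[Be]{Be} A. Beauville, \emph{Fano threefolds and K3 surfaces}, in: The Fano
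Conference, Univ. Torino, 2004, 175--184.

\bibitem[CC]{CC} L. Chiantini and C. Ciliberto, \emph{Weakly defective varieties},
Trans. Amer. Math. Soc. \textbf{354} (2002), 151--178.

\bibitem[FV]{FV} G. Farkas and A. Verra, \emph{The classification of universal
Jacobians over the moduli space of curves}, Comment. Math. Helv. \textbf{88} (2013),
587--611.

\bibitem[Hu]{Hu} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Univ.
Press, 2016.

\bibitem[Ka]{Ka} Y. Kawamata, \emph{Minimal models and the Kodaira dimension of
algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985), 1--46.

\bibitem[KT]{KT} H. Keneshlou and F. Tanturri, \emph{On the unirationality of moduli
spaces of pointed curves}, arXiv:2003.07888.

\bibitem[Lu]{Lu} Y. Lu, \emph{On O'Grady's generalized Franchetta conjecture for
genus 11 K3 surfaces}, arXiv:2511.16875.

\bibitem[Ma]{Ma} S. Ma, \emph{Mukai models and Borcherds products},
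arXiv:1909.03946.

\bibitem[Mu1]{M11} S. Mukai, \emph{Curves and K3 surfaces of genus eleven}, in:
Moduli of vector bundles, Lecture Notes in Pure and Appl. Math. \textbf{179}, Dekker,
1996, 189--197.

\bibitem[Mu2]{M9} S. Mukai, \emph{Curves and symmetric spaces, II}, Ann. of Math.
\textbf{172} (2010), 1539--1558.

\bibitem[Mum]{Mum} D. Mumford, \emph{The red book of varieties and schemes}, Lecture
Notes in Math. \textbf{1358}, Springer, 1988.

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J.
Math. \textbf{96} (1974), 602--639.

\end{thebibliography}

\end{document}
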